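\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathsf{ex}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Graph}{\mathsf{Graph}}
\newcommand{\era}[1]{\xrightarrow{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Algebraic Synchronization Trees by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aceto, Carayol, \'Esik and Ing\'olfsd\'ottir showed that regular and
algebraic recursion schemes over the signatures of Basic CCS and Basic
Process Algebra define a strict hierarchy of four classes of
synchronization trees. They described the third class in terms of the
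Caucal hierarchy and, for trees of bounded degree, in terms of
deterministic context-free languages. We give short proofs of these
three results in their full generality, using sets of words, a stack
and a bounded counter. We need no monadic second-order
transformations, and neither Courcelle's nor Caucal's characterization
of algebraic term trees.
\end{abstract}

\maketitle

\section{Introduction}

A recursive specification of a process denotes a synchronization tree,
that is, an unordered tree whose edges carry actions. Which trees can
be specified depends on the available operations. The signature
$\Gamma$ of Basic CCS has choice and action prefixing, while the
signature $\Delta$ of Basic Process Algebra has choice and sequential
product. It also matters whether the unknowns of the specification may
take parameters (\emph{algebraic} schemes) or not (\emph{regular}
schemes).

The four resulting classes were studied by Aceto, Carayol, \'Esik and
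Ing\'olfsd\'ottir in~\cite{ACEI}. Their main results are the following.
\begin{itemize}
\item The inclusions
$\Gamma$-regular $\subset$ $\Delta$-regular $\subset$
$\Gamma$-algebraic $\subset$ $\Delta$-algebraic
hold up to isomorphism and are strict even up to bisimilarity
(Theorem~\ref{thm:hierarchy} below).
\item The $\Gamma$-algebraic trees are obtained by contracting edges in
the synchronization trees of Caucal's class $\Tree_2$
(Theorem~\ref{thm:caucal}).
\item A tree of bounded degree is $\Gamma$-algebraic exactly when one
of its branch languages is deterministic context-free
(Theorem~\ref{thm:branch}).
\end{itemize}
The purpose of this paper is to simplify the proofs of all three.

The gain is greatest for the last one. To see where its difficulty
lies, consider the scheme
\begin{equation}\label{eq:example}
S=F(1),\qquad F(x)=x+a.F(Z+x),\qquad Z=Z+Z .
\end{equation}
Each inner vertex of its tree has two edges. Yet the exit edge at
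depth $n$ is hidden beneath $n+1$ sums, and $n$ of these have a summand
$Z$ whose evaluation runs forever without producing an edge. A
deterministic automaton must count the edges and find each of them
without entering such a summand. In~\cite{ACEI} this is achieved by
reshaping the infinite term tree of the scheme. That argument uses a
Mezei--Wright theorem~\cite{BE}, the representation of algebraic term
trees by prefix-recognizable graphs~\cite{Caucal02}, closure under
monadic colourings and transductions~\cite{CW}, and Courcelle's theorem
on branch languages~\cite{Courcelle}. We use instead the fact that the
outdegree of a term, truncated at a fixed bound, is determined by the
truncated outdegrees of its arguments. These numbers fit on a stack,
and they tell the automaton which summand contains the $i$th edge.

For the hierarchy, the delicate point is to separate the
$\Delta$-regular trees from the $\Gamma$-algebraic ones. The proof
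in~\cite{ACEI} analyses factorizations of trees modulo bisimilarity in
order to make a hypothetical scheme right-linear. We observe that the
languages of the subtrees of a $\Delta$-regular tree lie in a finitely
generated monoid, whereas the languages $\{\eps,a^n\}$ do not. For the
comparison with $\Tree_2$, one pushdown simulation replaces the use
in~\cite{ACEI} of Caucal's theorem on term trees, of a normal form for
prefix-recognizable relations and of a transduction.

Several ingredients are borrowed, although we prove what we need of
them. The translation from $\Delta$ to $\Gamma$ is that of~\cite{ACEI};
only its verification is shorter here. Lemma~\ref{lem:codes} is an easy
instance of the Mezei--Wright principle. The translations between
schemes and pushdown systems are classical; see~\cite{Courcelle} and,
for the setting of processes, Jan\v{c}ar and Schmitz~\cite{JS}.
Recording finite information about a stack in its top letter is the
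idea behind the predicting machines of~\cite{HU}, and Salvati and
Walukiewicz~\cite{SW} annotate schemes with their values in a finite
model. Finding the $i$th leaf from the sizes of subtrees is the usual
search in an order-statistic tree. The simulation in
Section~\ref{sec:caucal} is a variant of those
in~\cite{Stirling,ACEI}, and it is made unambiguous by the idea that
underlies Carayol's normal form~\cite{Carayol}. Finally, our separation
exploits the fact that a factor which can terminate can be skipped. So
do the one in~\cite{ACEI} and the one given for guarded specifications
by Baeten, Carissimo and Luttik~\cite{BCL}.

Apart from textbook facts on fixed points and formal languages, we
quote a single result: the description of Caucal's class $\Graph_1$ by
prefix-recognizable graphs. It serves only to unpack the definition of
$\Tree_2$.

Section~\ref{sec:semantics} sets up the semantics of schemes.
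Sections~\ref{sec:hierarchy}, \ref{sec:caucal} and~\ref{sec:branch}
prove the three theorems, and may be read independently of one another.
Section~\ref{sec:open} raises two questions.

\section{Semantics of first-order recursion schemes}\label{sec:semantics}

After recalling the definitions, we describe the tree of a scheme by a
set of words and, over $\Gamma$, by a pushdown system.

\subsection{Trees and schemes}

Fix a finite alphabet $A$ and a symbol $\ex\notin A$. A
\emph{synchronization tree} is a countable rooted tree with edge labels
in $A\cup\{\ex\}$ in which every $\ex$-edge ends in a leaf. Morphisms
preserve the root, the edges and the labels. The \emph{path language}
of a vertex is the set of $w\in A^*$ such that $w\,\ex$ labels a path
from it; that of a tree is that of its root. Two trees are
\emph{language equivalent} if their path languages agree. They are
\emph{bisimilar} if their roots are related by a relation under which
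every edge from either of two related vertices is matched by an equally
labelled edge from the other, with related targets.

The tree $0$ has no edge, and $1$ has just an $\ex$-edge. Prefixing by
$a\in A$ puts an $a$-edge above the root. The sum of two trees joins
them at their roots, and their product substitutes a copy of the second
for every $\ex$-edge of the first. The signature $\Gamma$ consists of
$0$, $1$, $+$ and the prefixing operations. The signature $\Delta$
consists of $0$, $1$, $+$, the product $\cdot$ and the constants
$a=a.1$.

A \emph{scheme} $E$ over $\Sigma\in\{\Gamma,\Delta\}$ has finitely many
ranked \emph{functor variables} $F$, among them a start symbol $S$ of
rank $0$, and one equation $F(x_1,\dots,x_n)=t_F$ for each of them.
Here $t_F$ is any term built from $\Sigma$, the functor variables and
$x_1,\dots,x_n$; no guardedness is assumed. The scheme is
\emph{regular} if all ranks are $0$. Its \emph{approximants} are
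\begin{equation}\label{eq:approx}
g^0_F=0,\qquad g^{m+1}_F=t_F(g^m),
\end{equation}
where $t(g)$ is the operation denoted by $t$ when every $F$ is read as
$g_F$. The unique morphism $g^0\to g^1$ induces, through the terms
$t_F$, morphisms $g^m\to g^{m+1}$. The tree \emph{defined by} $E$ is
the colimit of $g^0_S\to g^1_S\to\cdots$, which is the $S$-component of
the initial solution. Trees isomorphic to it are called
\emph{$\Sigma$-algebraic}, and \emph{$\Sigma$-regular} if $E$ is
regular.

We write $t[s_1,\dots,s_n]$, or $t[\vec s\,]$, for the result of
substituting $s_j$ for $x_j$ in $t$. The finite set $\Sub(E)$ consists
of $S$, $0$ and the subterms of the right-hand sides.

\subsection{Edge-labelled graphs}

Our graphs may have parallel edges. Labels in $A\cup\{\ex\}$ are
\emph{visible}, and all other labels are \emph{silent}. A \emph{step}
is a path made of zero or more silent edges followed by one visible
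edge, whose label it inherits. For a vertex $c$, let $\T(c)$ be the
tree of all finite sequences of consecutive steps from $c$, where
appending a step gives an edge with the label of that step. In the
terminology of~\cite{ACEI}, $\T(c)$ is the \emph{contraction}, with
respect to the silent labels, of the unfolding of the graph from $c$.

\begin{rem}\label{rem:match}
Suppose that a relation between the vertices of two graphs has the
following property: for related $c$ and $c'$, there is a
label-preserving bijection between the steps from $c$ and those from
$c'$ under which the targets are related. Then $\T(c)\cong\T(c')$ for
related $c$ and $c'$, the isomorphism being built level by level.
\end{rem}

\subsection{Codes}

Let $\ell$ and $r$ be silent labels. A \emph{code} is a nonempty
prefix-closed set $W$ of words over $A\cup\{\ex,\ell,r\}$ such that, if
$u\,\ex\in W$, no other word of $W$ properly extends $u$. We view $W$
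as a graph with edges $w\era{e}we$, and write $\T(W)$ for the tree of
its vertex $\eps$. The vertices of $\T(W)$ are thus $\eps$ and the
words of $W$ that end in a visible letter. Put
\begin{gather*}
0=\{\eps\},\quad 1=\{\eps,\ex\},\quad a.W=\{\eps\}\cup aW,\quad
W+Y=\{\eps\}\cup\ell W\cup rY,\\
W\cdot Y=\{w\in W\mid \ex\text{ does not occur in }w\}\cup
\{uy\mid u\,\ex\in W,\ y\in Y\}.
\end{gather*}
These operations take codes to codes, preserve inclusions and unions of
chains, and satisfy the following equalities of sets:
\begin{equation}\label{eq:laws}
\begin{gathered}
0\cdot Y=0,\qquad 1\cdot Y=Y=Y\cdot1,\qquad (a.1)\cdot Y=a.Y,\\
(V+W)\cdot Y=V\cdot Y+W\cdot Y,\qquad
(V\cdot W)\cdot Y=V\cdot(W\cdot Y).
\end{gathered}
\end{equation}
Every scheme therefore has a least solution in codes, the union of the
approximants~\eqref{eq:approx}. Let $|s|$ be the value of a closed term
$s$ in that solution.

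\begin{lem}\label{lem:codes}
A scheme over $\Gamma$ or $\Delta$ defines the tree $\T(|S|)$.
\end{lem}

\begin{proof}
The map $\T$ turns inclusions into morphisms and unions of chains into
colimits. It preserves $0$ and $1$, and it commutes with the other
operations up to isomorphism. For prefixing and sum, the isomorphism
removes the first letter of a word. For the product, it fixes the words
of $W$ without $\ex$, and it sends $uy$ to the vertex $y$ in the copy
of $\T(Y)$ that replaces the edge into $u\,\ex$. These isomorphisms
commute with inclusions. Hence, by induction on $m$ and on terms, $\T$
carries the $m$th approximant in codes, together with its inclusion in
the next one, to its counterpart in trees. Now take colimits.
\end{proof}

From here on, approximants are taken in codes. For a scheme over
$\Gamma$, we make the terms into a graph, with one more silent label
$\tau$:
\begin{equation}\label{eq:rules}
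a.s\era{a}s,\quad 1\era{\ex}0,\quad s_1+s_2\era{\ell}s_1,\quad
s_1+s_2\era{r}s_2,\quad F(\vec s\,)\era{\tau}t_F[\vec s\,].
\end{equation}
No edge leaves $0$ or a variable.

\begin{lem}\label{lem:terms}
For a scheme over $\Gamma$ and a closed term $s$, we have
$\T(s)\cong\T(|s|)$. In particular, the scheme defines $\T(S)$.
\end{lem}

\begin{proof}
The \emph{trace} of a path is its sequence of labels with $\tau$
erased. A term with a $\tau$-edge has no other edge, and no term has
two equally labelled edges. So a path from $s$ that ends in a visible
edge is determined by its trace, and the traces of all paths from $s$
form a code $\Tr(s)$. It suffices to show that $\Tr(s)=|s|$.

If $s\era{e}s'$, then $e|s'|\subseteq|s|$, reading $\tau$ as $\eps$.
This gives $\Tr(s)\subseteq|s|$. The converse follows from the
inclusion
\[
t(g^m)\bigl(\Tr(s_1),\dots,\Tr(s_n)\bigr)\subseteq\Tr(t[s_1,\dots,s_n])
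\]
for closed $s_j$, which we prove by induction on $m$ and then on $t$.
Variables and symbols of $\Gamma$ are immediate, since $\Tr$ commutes
with the operations of $\Gamma$. Let $t=F(t_1,\dots,t_p)$ and
$u_j=t_j[\vec s\,]$. For $m=0$ the left side is $\{\eps\}$. For $m>0$
the two induction hypotheses show that it is contained in
\[
t_F(g^{m-1})\bigl(\Tr(u_1),\dots,\Tr(u_p)\bigr)
\subseteq\Tr(t_F[\vec u\,])=\Tr(F(\vec u\,)).\qedhere
\]
\end{proof}

\subsection{Pushdown systems}

A \emph{pushdown system} has finitely many states, finitely many stack
letters and a finite list of rules $(p,Z)\era{e}(q,\gamma)$. Each rule
contributes, for each stack word $\delta$, one edge
$(p,Z\delta)\era{e}(q,\gamma\delta)$ to the graph of configurations.

\begin{lem}\label{lem:pushdown}
A synchronization tree is $\Gamma$-algebraic if and only if it is
isomorphic to $\T(c)$ for a configuration $c$ of a pushdown system. It
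is $\Gamma$-regular if and only if it is isomorphic to $\T(c)$ for a
vertex $c$ of a finite graph.
\end{lem}

\begin{proof}
Given a scheme $E$, we define a pushdown system, its \emph{evaluator}.
The states are the terms in $\Sub(E)$. The stack letters are $\bot$ and
the terms $F(\vec t\,)$ in $\Sub(E)$. The first four rules
of~\eqref{eq:rules} act on the state and leave the stack alone, and the
fifth is replaced by \emph{calls} and \emph{returns}:
\[
(F(\vec t\,),\sigma)\era{\tau}(t_F,\,F(\vec t\,)\sigma),\qquad
(x_j,\,F(\vec t\,)\sigma)\era{\tau}(t_j,\sigma).
\]
A configuration $(t,\sigma)$ stands for the term
$\langle t,\sigma\rangle$ given by
\[
\langle t,\bot\rangle=t,\qquad
\langle t,F(t_1,\dots,t_n)\sigma\rangle
=t[\langle t_1,\sigma\rangle,\dots,\langle t_n,\sigma\rangle].
\]
A return preserves this term and shortens the stack. So, if the term is
closed, finitely many forced returns lead to a state that is not a
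variable, and there the edges of the configuration match those of the
term. By Remark~\ref{rem:match}, $\T((S,\bot))\cong\T(S)$. If $E$ is
regular, the terms reachable from $S$ lie in $\Sub(E)$ and form a
finite graph.

Conversely, take a pushdown system with states $1,\dots,n$. Introduce a
functor variable $F_{p,Z}$ of rank $n$ for each state $p$ and stack
letter $Z$, and put
\begin{gather*}
\theta(q,\eps)=x_q,\qquad
\theta(q,Z\gamma)=F_{q,Z}(\theta(1,\gamma),\dots,\theta(n,\gamma)),\\
F_{p,Z}(x_1,\dots,x_n)=\sum_{(p,Z)\era{e}(q,\gamma)}e.\theta(q,\gamma).
\end{gather*}
Here $e.t$ means $t$ if $e$ is silent and $1$ if $e=\ex$. The sum is
bracketed in any way, and is $0$ if empty. Let $\theta_0$ be $\theta$
with all variables replaced by $0$, and add the equation
$S=\theta_0(c)$.

The only edge from $\theta_0(p,Z\delta)$ is a $\tau$-edge to
$\sum e.\theta_0(q,\gamma\delta)$. This sum has one summand for each
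edge from $(p,Z\delta)$, and each summand is selected by one path over
$\{\ell,r\}$. Hence the steps from a configuration correspond
bijectively to the steps from its term. The targets correspond as well,
except after $\ex$. In that case neither target has a step, provided
the configuration is reachable from $c$, because $\T(c)$ is a
synchronization tree. Thus $\T(c)\cong\T(S)$. For a finite graph, argue
in the same way with the equations $F_p=\sum_{p\era{e}q}e.F_q$.
\end{proof}

\section{Comparison between the two signatures}\label{sec:hierarchy}

In this section we prove the hierarchy of~\cite[Section~3]{ACEI}. For
the separations, we assume that $A$ contains two letters $a$ and $b$.

\begin{thm}\label{thm:hierarchy}
Up to isomorphism, and also up to bisimilarity,
\[
\Gamma\text{-regular}\subsetneq\Delta\text{-regular}\subsetneq
\Gamma\text{-algebraic}\subsetneq\Delta\text{-algebraic}.
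\]
Up to language equivalence the two outer inclusions remain strict, and
the two middle classes both give the context-free languages.
\end{thm}

\subsection{The inclusions}

The outer inclusions hold because $a.Y=a\cdot Y$. For the middle one,
let $E$ be a regular $\Delta$-scheme. Give each functor variable $F$ a
unary counterpart $\widehat F$, and translate closed terms into
$\Gamma$-terms in one variable $x$:
\begin{gather*}
0'=0,\qquad 1'=x,\qquad a'=a.x,\qquad F'=\widehat F(x),\\
(s+t)'=s'+t',\qquad (s\cdot t)'=s'[t'].
\end{gather*}
Let $E'$ have the equations $\widehat F(x)=t_F'$ and a new start symbol
with right-hand side $\widehat S(1)$. By~\eqref{eq:laws} and induction
on $t$, if every $\widehat F$ is read as $Y\mapsto W_F\cdot Y$, then
$t'$ denotes $Y\mapsto t(W)\cdot Y$. By induction on $m$, the $m$th
approximant of $\widehat F$ is therefore $Y\mapsto g^m_F\cdot Y$.
Taking unions,
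\begin{equation}\label{eq:translation}
t'\text{ denotes }Y\mapsto|t|\cdot Y\text{ in the least solution of }E'.
\end{equation}
So $|\widehat S(1)|=|S|$, and $E'$ defines the same tree as $E$.

\subsection{Comparison up to language equivalence}

Taking path languages turns $0$, $1$, $a$, $+$ and $\cdot$ into
$\emptyset$, $\{\eps\}$, $\{a\}$, union and concatenation, and it
preserves unions of chains of codes. Hence the path language of the
tree defined by a scheme is given by the least solution of that scheme
in languages. A context-free grammar, read as a regular
$\Delta$-scheme, thus defines a tree whose path language is the
language of the grammar. On the other hand, by
Lemma~\ref{lem:pushdown}, the path language of a $\Gamma$-algebraic
tree is context-free and that of a $\Gamma$-regular tree is regular:
treat silent edges as $\eps$-moves and accept on $\ex$.

It follows that both middle classes give the context-free languages,
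and that the first inclusion is strict. So is the last, since the
$\Delta$-scheme
\[
S=F(a),\qquad F(x)=x+F(x\cdot x)
\]
has the path language $\{a^{2^n}\mid n\ge0\}$, which is not
context-free. Bisimilar trees are language equivalent, so these two
separations also hold up to bisimilarity and up to isomorphism.

\subsection{Separation of the middle classes}

\begin{lem}\label{lem:products}
For every $\Delta$-regular tree there is a finite set $\mathcal K$ of
languages such that the path language of each vertex is a product of
members of $\mathcal K$.
\end{lem}

\begin{proof}
With $E$ and $E'$ as above, consider the terms
\[
t_1'[t_2'[\cdots t_m'[1]\cdots]],\qquad m\ge0,\quad t_1,\dots,t_m\in\Sub(E).
\]
They include $\widehat S(1)$, and we claim that they are closed under
the edges~\eqref{eq:rules}. Deleting a leading $t_1=1$, or splitting a
leading product into its two factors, does not change the term and
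decreases the total size of the $t_i$. So we may assume that neither
applies. If $m=0$, the only edge leads to $0=0'[1]$. Otherwise an edge
deletes $t_1=a$, or replaces a sum $t_1$ by a summand, or replaces
$t_1=F$ by $t_F$. This proves the claim.

By Lemma~\ref{lem:terms} and~\eqref{eq:translation}, the subtree at any
vertex is therefore isomorphic to some $\T(|t_1|\cdots|t_m|)$. Let
$\mathcal K$ consist of the path languages of the trees $\T(|t|)$ with
$t\in\Sub(E)$.
\end{proof}

Now consider the $\Gamma$-scheme
\[
S=F(a.1),\qquad F(x)=b.(1+x)+a.F(a.x).
\]
For $n\ge1$, the word $a^{n-1}b$ leads in its tree to a vertex with
path language $\{\eps,a^n\}$. Any bisimilar tree has vertices with
these same languages. But if $\{\eps,a^n\}=K_1\cdots K_m$, then every
$K_i$ contains $\eps$, so every $K_i$ is a subset of $\{\eps,a^n\}$,
and so some $K_i$ equals $\{\eps,a^n\}$. A set $\mathcal K$ as in
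Lemma~\ref{lem:products} would have to contain $\{\eps,a^n\}$ for all
$n$. Hence no $\Delta$-regular tree is bisimilar to this tree, and
Theorem~\ref{thm:hierarchy} is proved.\qed

\section{Comparison with the second level of the Caucal hierarchy}\label{sec:caucal}

A graph over a finite set of labels is \emph{prefix-recognizable} if
its vertices form a regular language $N\subseteq C^*$ and, for each
label $e$, its $e$-edges are the pairs in $N\times N$ that belong to a
finite union of relations
\begin{equation}\label{eq:prefix}
\{(vu,wu)\mid u\in U,\ v\in V,\ w\in W\},
\qquad U,V,W\subseteq C^*\text{ regular}.
\end{equation}
Up to isomorphism, these graphs form the class $\Graph_1$ of the Caucal
hierarchy \cite{Blumensath,Caucal02,Caucal03}. By definition, $\Tree_2$
consists of the trees isomorphic to their unfoldings. The following
theorem is from~\cite[Section~4.4]{ACEI}.

\begin{thm}\label{thm:caucal}
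A synchronization tree is $\Gamma$-algebraic if and only if it is a
contraction of a synchronization tree in $\Tree_2$.
\end{thm}

\begin{proof}
The configuration graph of an evaluator is prefix-recognizable, with
one relation~\eqref{eq:prefix} for each rule. Its unfolding from
$(S,\bot)$ is a synchronization tree over $A\cup\{\ell,r,\tau\}$, and
contracting $\ell$, $r$ and $\tau$ gives the tree defined by the
scheme.

Conversely, let $G$ be prefix-recognizable, and regard the labels to be
contracted as silent. We construct a pushdown system that simulates
each edge of $G$ in exactly one way. Choose a morphism $h$ from $C^*$
to a finite monoid that recognizes $N$ and all the languages $U,V,W$
describing $G$, and put
\[
P(u)=\{(h(u_1),h(u_2))\mid u=u_1u_2\}.
\]
The set $P(u)$ determines $h(u)$. For $z\in C$ it also determines
$P(zu)$, which consists of $(h(\eps),h(zu))$ and the pairs
$(h(z)\alpha,\beta)$ with $(\alpha,\beta)\in P(u)$.

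Every pair of words can be written uniquely as $(vu,wu)$ with $u$ their
longest common suffix. It belongs to the relation~\eqref{eq:prefix} if
and only if some $(\alpha,\beta)\in P(u)$ satisfies
\[
h(v)\alpha\in h(V),\qquad h(w)\alpha\in h(W),\qquad \beta\in h(U).
\]
So the triple $(h(v),h(w),P(u))$ determines the labels of the edges
from $vu$ to $wu$.

The system keeps a word on its stack, above a bottom marker. Each
letter is annotated with $P$ of the suffix beginning at that letter,
and the marker with $P(\eps)$. From a distinguished \emph{resting}
state, it performs a round in three phases.
\begin{enumerate}
\item Silently pop any prefix $v$, and read $P(u)$ for the remaining
word $u$.
\item Silently push any word $w$. If $v$ and $w$ are both nonempty, the
first letter pushed must differ from the last letter popped.
\item Go back to the resting state by an edge labelled $e$, for any $e$
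such that $vu\era{e}wu$ in $G$.
\end{enumerate}
Only the phase, the above triple and the letter needed for the test in
(2) have to be remembered, so finitely many states suffice. That test
says that $u$ is the longest common suffix. Hence complete rounds
correspond bijectively to edges of $G$, while incomplete rounds contain
no visible edge. By Remark~\ref{rem:match}, a vertex of $G$ has the
same tree $\T$ as its resting configuration. Now apply
Lemma~\ref{lem:pushdown}.
\end{proof}

\section{Branch languages of trees of bounded degree}\label{sec:branch}

We turn to the characterization in~\cite[Section~5]{ACEI}. A tree is
\emph{bounded} if its outdegrees have a finite upper bound.

\begin{defi}
A \emph{determinization} of a bounded synchronization tree numbers the
edges leaving each vertex by $1,\dots,n$, where $n$ is the outdegree of
that vertex. The \emph{branch word} of a vertex is
\[
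k_0(a_1,i_1)k_1\cdots(a_m,i_m)k_m,
\]
where $k_0,\dots,k_m$ are the outdegrees along the path from the root
to that vertex, and the $j$th edge of the path has label $a_j$ and
number $i_j$. The set of all branch words is the \emph{branch language}
of the determinization.
\end{defi}

As usual, a language is \emph{deterministic context-free} if it is
accepted, by final state, by a deterministic pushdown automaton that
may have $\eps$-moves.

\begin{thm}\label{thm:branch}
A bounded synchronization tree is $\Gamma$-algebraic if and only if
some determinization of it has a deterministic context-free branch
language. It is $\Gamma$-regular if and only if some determinization of
it has a regular branch language.
\end{thm}

The proof rests on one observation. Fix a $\Gamma$-scheme and an
integer $k\ge1$. Let $\deg(s)\in\mathbb N\cup\{\infty\}$ be the number
of steps from a term $s$, and put $d(s)=\min(k,\deg(s))$.

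\begin{lem}\label{lem:degree}
The number $d(t[s_1,\dots,s_n])$ depends only on $t$ and on the numbers
$d(s_1),\dots,d(s_n)$.
\end{lem}

\begin{proof}
A step from $t[\vec s\,]$ arises in exactly one of two ways. Either it
follows a step from $t$, or it follows a silent path from $t$ to a
variable $x_j$ and continues with a step from $s_j$. Let
$\beta_j\in\mathbb N\cup\{\infty\}$ be the number of silent paths from
$t$ to $x_j$. Then, with $0\cdot\infty=0$,
\[
\deg(t[\vec s\,])=\deg(t)+\beta_1\deg(s_1)+\dots+\beta_n\deg(s_n).
\]
Lowering a value $\deg(s_j)>k$ to $k$ has no effect if $\beta_j=0$, and
leaves the sum at least $k$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
\emph{From schemes to automata.} Let $E$ be a $\Gamma$-scheme whose
tree $\T(S)$ has outdegrees at most $k$. Any term $s$ reachable from
$S$ lies at the end of a silent path from the term at some vertex of
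$\T(S)$. Prefixing that path maps the steps from $s$ injectively to the
edges at that vertex. Hence $d(s)=\deg(s)$ for all reachable $s$.

Two distinct steps from the same term first differ at a sum. Order them
by letting the one that turns left come first. This determinizes
$\T(S)$. For a reachable sum $s_1+s_2$, the $i$th step goes left and
continues as the $i$th step from $s_1$ if $i\le d(s_1)$. Otherwise it
goes right and continues as the $(i-d(s_1))$th step from $s_2$.

Modify the evaluator of Lemma~\ref{lem:pushdown} so that, when it
pushes $F(t_1,\dots,t_n)$ on a stack $\sigma$, it annotates this letter
with the numbers
\[
d(\langle t_1,\sigma\rangle),\ \dots,\ d(\langle t_n,\sigma\rangle).
\]
By Lemma~\ref{lem:degree}, for each subterm $t$ of the current state,
$d(\langle t,\sigma\rangle)$ is a function of $t$ and of the annotated
top letter of $\sigma$. This function has a finite domain, so it can be
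built into the rules. In particular, the rules can produce each new
annotation from the preceding one.

Our automaton starts the annotated evaluator at $(S,\bot)$ and repeats
the following loop, blocking whenever a check fails.
\begin{enumerate}
\item Read a number $n$, check that it equals $d$ of the current term,
and enter an accepting state.
\item Read a pair $(a,i)$ and check that $1\le i\le n$.
\item Without reading input, run the evaluator until it has taken a
visible edge, and check that this edge is labelled $a$. At a
configuration $(t_1+t_2,\sigma)$, go left if
$i\le d(\langle t_1,\sigma\rangle)$; otherwise subtract that number
from $i$ and go right.
\end{enumerate}
No other states are accepting. The automaton is deterministic, because
the evaluator has a choice only at sums. By the description of the
order given above, phase (3) follows the requested step. That step is a
finite path, and only finitely many returns precede each of its edges,
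so the phase terminates. The automaton therefore accepts exactly the
branch words. If $E$ is regular, there are no returns and no
annotations. The stack can then be dropped, leaving a finite automaton.

\smallskip
\emph{From automata to schemes.} Let a deterministic pushdown automaton
$M$ accept a branch language $L$ of the given tree. We identify the
vertices with their branch words, so that the edges are
$w\era{a}w(a,i)n$ for $w(a,i)n\in L$.

Add to the state of $M$ a register, initially empty, in which $a$ is
stored whenever a letter $(a,i)$ is read. A transition that enters an
accepting state while the register holds $a$ empties the register and
is given the label $a$. All other transitions are given a silent label.
Keeping one rule for each transition, we obtain a pushdown system. Its
paths from the initial configuration $c$ are the finite computations of
$M$.

Such a path ends in a visible edge exactly when it is the shortest
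accepting computation on a word $w(a,i)n\in L$, and the label is then
$a$. Indeed, $M$ is in an accepting state only after reading a word of
$L$. The register is filled on reading $(a,i)$. It is still full when
$n$ is read, since $w(a,i)\notin L$, and it is emptied at the first
acceptance of $w(a,i)n$. By determinism, each word of $L$ has just one
shortest accepting computation, and the one for $w(a,i)n$ extends the
one for $w$. So $\T(c)$ is isomorphic to the given tree, which is
$\Gamma$-algebraic by Lemma~\ref{lem:pushdown}. If $M$ is a
deterministic finite automaton, the same construction gives a finite
graph, and the tree is $\Gamma$-regular.
\end{proof}

\begin{exa}
For the scheme~\eqref{eq:example}, take $k=2$. Since $d(Z)=0$, every
call of $F$ is annotated with the number $1$. On reading $(\ex,1)$ at
depth $n$, the automaton turns left once, then turns right $n$ times,
and finds the exit edge. It never enters $Z$.
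\end{exa}

\section{Open questions}\label{sec:open}

The proof of Theorem~\ref{thm:branch} suggests two questions that we
have not settled.
\begin{itemize}
\item A call of rank $n$ has up to $(k+1)^n$ annotations. Is an
exponential increase in size unavoidable, whichever determinization is
chosen?
\item Do the bounded $\Delta$-algebraic trees have a similar
characterization by their branch languages?
\end{itemize}

\end{document}
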